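# Curvature estimates without area bounds for graphs with flat normal bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an interior curvature estimate, with an absolute constant, for graphs of dimension $n\le6$ and arbitrary codimension with flat normal bundle. It needs neither an area bound nor second derivatives of the mean curvature. We also extend the Bernstein theorem for such graphs with Euclidean area growth to the optimal dimension seven. Both results rest on a Simons-type inequality for a pair of commuting Codazzi tensors.

## 1. Known and new results

Let $\Sigma^n\subset\mathbb R^m$ be a smooth graph with flat normal bundle, second fundamental form $A$ and mean curvature vector $H$. Let $w>0$ be the Jacobian of the projection $\Sigma\to\mathbb R^n$, and put
$$K_1=\big(w^{-1}(\Delta w+|A|^2w)\big)^+ .$$
By [FW, §2], $\Delta w+|A|^2w$ is linear in $\nabla H$, so it vanishes for minimal graphs. By the same section,
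$$\int|A|^2\varphi^2\le\int\big(|\nabla\varphi|^2+\Lambda\varphi^2\big)\tag{1}$$
for every compactly supported $\varphi$ such that $K_1\le\Lambda$ on its support. A minimal immersion satisfying (1) with $\Lambda=0$ is called *super-stable*.

**Previous results.** Fröhlich and Winklmann [FW] proved $\sup_{\Sigma\cap B_R}|A|^2\le C/R^2$ for $n\le5$, assuming $\Sigma\cap B_{4R}\Subset\Sigma$. Their constant depends on the area ratio $R^{-n}\mathcal H^n(\Sigma\cap B_{4R})$ and on scaled bounds for $H$, $\nabla H$, $K_1$ and a quantity $K_2$ involving $\nabla^2H$.

The minimal case is due to Smoczyk–Wang–Xin [SWX] and M.-T. Wang [W]; see also [X]. It shows that entire minimal graphs with flat normal bundle and Euclidean area growth are affine for $n\le5$. (The abstract of [W] says six, but the theorem there is for $n\le5$.) In arbitrary codimension I know of no improvement that avoids further hypotheses, for instance on the slope.

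In codimension one, Bellettini [Be] extended the Schoen–Simon–Yau estimate to $n=6$, and the stable Bernstein problem has now been solved.

**Theorem A.** *A complete, connected, two-sided, stable minimal immersion $M^n\to\mathbb R^{n+1}$ with $2\le n\le6$ is flat.*

This is due to do Carmo–Peng, Fischer-Colbrie–Schoen [FS] and Pogorelov for $n=2$, Chodosh–Li [CL] for $n=3$, Chodosh–Li–Minter–Stryker [CLMS] for $n=4$, Mazet [Ma] for $n=5$, and Hong–Li–Wang [HLW] for $n=6$.

**New results.**

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $M^n\to\mathbb R^m$ be a smooth immersion with flat normal bundle, where $2\le n\le6$ and $m$ is arbitrary. Suppose the closed intrinsic ball $\mathcal B$ of radius $R$ about $p$ is compact, and (1) holds in its interior with a constant $\Lambda\ge0$. Then*
$$|A|^2(p)\le C\Big(R^{-2}+\Lambda+\sup_{\mathcal B}\big(|H|^2+|\nabla H|\big)\Big).$$

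Intrinsic balls lie in extrinsic balls of the same radius, so the following is immediate.

**Corollary 2.** *Let $2\le n\le6$.*

*(a) If $\Sigma^n\subset\mathbb R^m$ is a graph with flat normal bundle and $\Sigma\cap B_{2R}\Subset\Sigma$, then*
$$\sup_{\Sigma\cap B_R}|A|^2\le C\Big(R^{-2}+\sup_{\Sigma\cap B_{2R}}\big(|H|^2+|\nabla H|+K_1\big)\Big).$$

*(b) Every complete super-stable minimal immersion $M^n\to\mathbb R^m$ with flat normal bundle is totally geodesic. In particular, entire minimal graphs with flat normal bundle are affine, with no growth assumption.*

Compared with [FW], part (a) removes the area bound, removes $K_2$, adds dimension six, and makes the dependence on the remaining data explicit.

**Theorem 3.** *An entire minimal graph $M^7\subset\mathbb R^m$ with flat normal bundle and $\liminf_{R\to\infty}R^{-7}\mathcal H^7(M\cap B_R)<\infty$ is affine.*

Both theorems are sharp in the dimension. Theorem 1 fails for $n=7$, because of the smooth minimizing hypersurfaces asymptotic to the Simons cone. Theorem 3 fails in dimension eight [BDG]. For seven-dimensional graphs, I do not prove a local estimate or remove the area hypothesis.

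The method is to show that the codimension is in fact one. Theorem A is used only in the last line of §5. Theorem 3 does not depend on it.

## 2. Preliminaries

Let $M^n$ be connected and minimal with flat normal bundle, either in Euclidean space ($c=0$) or in the unit sphere ($c=1$). The shape operators $A_\alpha$ of a local parallel orthonormal normal frame are commuting trace-free Codazzi tensors.

Call a trace-free symmetric Codazzi tensor *admissible* if it commutes with all $A_\alpha$. For such a tensor $B$, with eigenvalues $b_i$ in a common eigenbasis, the Ricci identity shows that $\Delta B$ is diagonal with entries $\sum_j\sec(e_i,e_j)(b_i-b_j)$. The Gauss equation then gives
$$\Delta B=ncB-\sum_\alpha\langle B,A_\alpha\rangle A_\alpha .\tag{2}$$
In particular, $B$ is real analytic. For $c=0$ we also use the Simons inequality of [SWX, W]:
$$\tfrac12\Delta|A|^2\ge\big(1+\tfrac2n\big)|\nabla|A||^2-|A|^4\quad\text{a.e.}\tag{3}$$

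The next lemma is classical in finite codimension (cf. [DT, Ch. 2]). Write $N_1$ for the span of the values of $A$ at a point, so that $\dim N_1\le n$.

**Lemma 4.** *Let $M^n$ be connected and smoothly minimally immersed in $\mathbb R^m$ or $\ell^2$, with commuting shape operators. If $r=\max\dim N_1$, then the image lies in an affine subspace of dimension $n+r$.*

*Proof.* Work on the open set where $\dim N_1=r$, and let $\zeta$ be a local normal field orthogonal to $N_1$. The tensor
$$\langle\nabla_kA_{ij},\zeta\rangle=-\langle A_{ij},\nabla_k^\perp\zeta\rangle$$
is totally symmetric and trace-free. In a common eigenbasis it vanishes for $i\ne j$. Hence it is zero, and $TM\oplus N_1$ is locally constant.

An open piece of $M$ therefore lies in an affine subspace of dimension $n+r$. Affine functions are harmonic on $M$, so unique continuation finishes the proof. ∎

## 3. A Simons inequality for pairs

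**Lemma 5.** *Let $\eta_0,\dots,\eta_5\in\mathbb R^2$ satisfy $\sum\eta_i=0$ and $\sum\eta_i\otimes\eta_i=I$. Put $v_i=\eta_i-\eta_0$ and $N=\sum_{i=1}^5c_i\,v_i\otimes v_i$, with $c_i\in\mathbb R$. Then*
$$\mathcal F:=\sum_{i=1}^5 c_i^2|v_i|^2+\det N-\tfrac1{14}(\operatorname{tr}N)^2\ge0 .$$

*Proof.* Rotate so that $\eta_0=(-\ell,0)$ with $\ell\ge0$, and write $v_i=(x_i,y_i)$. With $\mathbf 1=(1,\dots,1)\in\mathbb R^5$, the hypotheses give
$$x\cdot\mathbf 1=6\ell,\quad y\cdot\mathbf 1=0,\quad |x|^2=1+6\ell^2,\quad |y|^2=1,\quad x\cdot y=0 .$$
Put $\delta=1-\frac65\ell^2$. Then
$$x=\sqrt{\tfrac65(1-\delta)}\;\mathbf 1+\xi,\qquad \xi\perp\mathbf 1,y,\qquad|\xi|^2=\delta\in[0,1].\tag{4}$$

Define $r,p,q,t\in\mathbb R^5$ by $r_i=|v_i|$, $p_i=x_iy_i/r_i$, $q_i=y_i^2/r_i$ and $t_i=c_ir_i$, with $p_i=q_i=0$ if $r_i=0$. Then $q\neq0$ and
$$|p|^2+|q|^2=1,\qquad r\cdot p=0,\qquad r\cdot q=1,\qquad W:=|r|^2=7-5\delta .$$
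Moreover $T:=\operatorname{tr}N=t\cdot r$, $N_{12}=t\cdot p$ and $N_{22}=t\cdot q$.

*Step 1: reduction to a distance bound.* Write $t=(T/W)r+t'$, and put $\mu=t'\cdot q$ and $Q=|t'|^2-(t'\cdot p)^2$. Expanding, and then minimizing over $T$, gives
$$\mathcal F=Q-\mu^2+\frac{W-2}{W}T\mu+\frac{28W-14-W^2}{14W^2}T^2\ \ge\ Q-K\mu^2,$$
where
$$K=\frac{W(5W+28)}{2(28W-14-W^2)}>0 .$$

Let $d=\operatorname{dist}(p,\mathbb Rq)$. The form $Q$ is positive definite, and $\mu=t'\cdot(q-r/W)$. The Cauchy–Schwarz inequality for $Q$ gives
$$\mu^2\le Q\Big(|q|^2-\frac1W+\frac{(p\cdot q)^2}{|q|^2}\Big)=Q\Big(1-\frac1W-d^2\Big).$$
It therefore suffices to prove
$$d^2\ge1-\frac1W-\frac1K=\frac{16-35\delta}{63-25\delta}.\tag{5}$$
We may assume $\delta<16/35$.

*Step 2: proof of (5).* Let $y^+$ be the componentwise positive part of $y$. Replacing $y$ by $-y$ if necessary, assume $s:=|y^+|^2\ge\frac12$.

We have $y^+\cdot\mathbf 1\ge\sqrt s$ and $y^+\cdot y=s$. So the component of $y^+$ orthogonal to $\mathbf 1$ and $y$ has squared length at most $s(\frac45-s)$. By (4),
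$$x\cdot y^+\ge\sqrt s\,\Big(\sqrt{\tfrac65(1-\delta)}-\sqrt{\delta(\tfrac45-s)}\Big)>0 .$$
The inequality $(a_1b_1-a_2b_2)^2\ge(a_1^2-a_2^2)(b_1^2-b_2^2)$ now yields
$$z:=\frac{(x\cdot y^+)^2}{s}\ge(1-2\delta)\big(s+\tfrac25\big)\ge\frac{16-35\delta}{16}\big(s+\tfrac25\big).\tag{6}$$

Set $g_i=(1-s)r_i$ if $y_i>0$, and $g_i=-sr_i$ otherwise. Then $g\cdot q=0$ and $g\cdot p=x\cdot y^+$. Cauchy–Schwarz also gives $\sum_{y_i>0}r_i^2\ge s+z$. Hence
$$d^2\ge\frac{(g\cdot p)^2}{|g|^2}\ge\frac{sz}{s^2W-(2s-1)(s+z)} .$$
After clearing denominators, (5) follows from
$$z\big(95(1-\delta)s-16+35\delta\big)\ge(16-35\delta)\,s\big(5(1-\delta)s+1\big).$$
The bracket on the left is positive. By (6), it remains to note that for $s\ge\frac12$
$$\begin{aligned}&\big(s+\tfrac25\big)\big(95(1-\delta)s-16+35\delta\big)-16s\big(5(1-\delta)s+1\big)\\&\qquad=(1-\delta)\big(15s^2+6s-\tfrac{32}5\big)+\delta\big(3s+\tfrac{38}5\big)>0 .\qquad∎\end{aligned}$$

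**Proposition 6.** *In the setting of §2, let $n=6$ and let $B_1,B_2$ be commuting admissible tensors. Then the locally Lipschitz function $D=\big(|B_1|^2|B_2|^2-\langle B_1,B_2\rangle^2\big)^{1/2}$ satisfies*
$$\tfrac12\Delta D^2\ge\tfrac87|\nabla D|^2+(12c-|A|^2)D^2\quad\text{a.e.}\tag{7}$$

*Proof.* On $\{D=0\}$ we have $\Delta D^2\ge0$, and $\nabla D=0$ almost everywhere. On $\{D>0\}$, by continuity, it suffices to work on the dense open set where $B_1,B_2$ have a smooth local common orthonormal eigenframe $e_i$.

Let $S=(\langle B_a,B_b\rangle)$. A constant linear change of the pair multiplies $D$ by a constant, so we may assume $S=I$ at the point considered. The pairs of eigenvalues $\eta_i\in\mathbb R^2$ then satisfy the hypotheses of Lemma 5.

The $\mathbb R^2$-valued tensor $T_{ijk}=\nabla_k(B_1,B_2)_{ij}$ is totally symmetric and trace-free. For $i\ne k$,
$$T_{iik}=T_{iki}=c_{ik}(\eta_i-\eta_k),\qquad c_{ik}=\langle\nabla_{e_i}e_i,e_k\rangle .$$
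Since $\sum_iT_{iik}=0$,
$$N_k:=\sum_iT_{iik}\otimes\eta_i=\sum_{i\ne k}c_{ik}(\eta_i-\eta_k)\otimes(\eta_i-\eta_k).$$
Thus $\nabla_kS=2N_k$ and $\nabla_k\log D=\operatorname{tr}N_k$. Differentiating $\log D=\frac12\log\det S$ twice gives
$$\frac{\Delta D}{D}=\sum_a\langle B_a,\Delta B_a\rangle+|T|^2+\sum_k\big((\operatorname{tr}N_k)^2-2|N_k|^2\big).$$

By (2) and Bessel's inequality, the first sum is at least $12c-|A|^2$. Bessel's inequality also gives $|N_k|^2\le\sum_i|T_{iik}|^2$, so by the symmetry of $T$,
$$|T|^2\ge\sum_k\Big(|N_k|^2+2\sum_{i\ne k}|T_{iik}|^2\Big).$$
Finally $(\operatorname{tr}N_k)^2-|N_k|^2=2\det N_k$. Applying Lemma 5 for each $k$, we obtain
$$\frac{\Delta D}D\ge12c-|A|^2+\frac17|\nabla\log D|^2 ,$$
which is (7). ∎

## 4. Reduction of codimension without volume growth

**Proposition 7.** *Let $M^n\to\mathbb R^m$, $2\le n\le6$, be a complete, simply connected, super-stable minimal immersion with flat normal bundle and bounded $|A|$. Then its image lies in an affine subspace of dimension $n+1$.*

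Steps 1 and 2 below adapt the first, elementary, part of [HLW, §§2–3]. The later computer-assisted parts of that paper are written for hypersurfaces. Proposition 6 lets us avoid extending them.

*Proof.* By Lemma 4 it suffices to show $\dim N_1\le1$. Taking the product with $\mathbb R^{6-n}$, we may assume $n=6$.

**Step 1: the Green function.** The Michael–Simon inequality [MS] gives a minimal positive Green function $G$ that tends to zero at infinity. Put $t=-\log G$ and $h=|\nabla t|$. Away from the pole, $\Delta t=h^2$. The sets $\{a\le t\le b\}$ are compact, and since $G$ has unit flux,
$$\int_{\{a\le t<b\}}e^{-t}h^2=b-a .$$
The Ricci curvature is bounded, so $h$ is bounded on $\{t\ge0\}$ by the Cheng–Yau estimate [CY]. Hence
$$\int_{\{t\ge0\}}e^{-qt}(h^4+|A|^2h^2)<\infty\tag{8}$$
for every $q>1$.

To lower $q$ we use a continuation principle. For a continuous $\omega\ge0$ put $J_q(a,b)=\int_{\{a\le t<b\}}e^{-qt}\omega$. Suppose that
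$$J_q(a+1,b)\le C\mathcal E,\qquad\mathcal E:=J_q(a,a+1)+J_q(b,b+1),\tag{9}$$
uniformly for $q\in[q_0,q_1]$ and integers $0\le a<b$. *Then $J_{q_1}(0,\infty)<\infty$ implies $J_{q_0}(0,\infty)<\infty$.*

Indeed, if $J_q(0,\infty)<\infty$, letting $b\to\infty$ gives $J_q(a+1,\infty)\le\frac C{1+C}J_q(a,\infty)$. This exponential decay allows $q$ to be lowered by a fixed amount, and we repeat.

Let $0\le\chi\le1$ be smooth, supported in $[a,b+1]$ and equal to $1$ on $[a+1,b]$, with $|\chi'|+|\chi''|\le C$. Write
$$\rho=e^{-qt}\chi(t)^2,\qquad[u]=\int\rho u,\qquad\kappa=\frac{1-q}2 .$$
The symbols $\simeq$ and $\lesssim$ mean $=$ and $\le$ up to an additive error of size at most $C\mathcal E$.

Let $u$ be locally Lipschitz, with $u^2$ smooth and $u^2h^2\le\omega$. Integrating by parts and using $\Delta\psi(t)=(\psi''+\psi')h^2$, we get
$$[\langle\nabla u^2,\nabla t\rangle]\simeq-2\kappa[u^2h^2],\qquad[\tfrac12\Delta u^2]\simeq-q\kappa[u^2h^2].\tag{10}$$
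Super-stability, tested with $ue^{-qt/2}\chi(t)$, gives
$$[|A|^2u^2]\lesssim[|\nabla u|^2]+(\tfrac14-\kappa^2)[u^2h^2].\tag{11}$$

**Step 2: (8) holds for $q=6/11$.** Take $\omega=h^4+|A|^2h^2$ and $q\in[\frac6{11},\frac65]$. Put
$$\epsilon=\frac{2q-1}5>0,\qquad P=\sum_\alpha A_\alpha^2=-\operatorname{Ric},$$
$$Z=\nabla^2t-\frac{1+\kappa}5h^2g+\frac{1+6\kappa}5\,dt\otimes dt .$$
The tensor $Z$ is trace-free, and (10) with $u=h$ gives $[Z(\nabla t,\nabla t)]\simeq0$. Consequently
$$[|\nabla^2t|^2]\simeq[|Z|^2]+\big(\kappa^2+\tfrac15(1+\kappa)^2\big)[h^4].$$
We derive four relations.

First, Bochner's formula reads $\frac12\Delta h^2=|\nabla^2t|^2+\langle\nabla h^2,\nabla t\rangle-P(\nabla t,\nabla t)$. With (10) it gives
$$[P(\nabla t,\nabla t)]\simeq[|Z|^2]+(1+\kappa)\epsilon[h^4].\tag{12}$$

Second, since $Z$ is trace-free, $|\nabla h|^2\le\frac56|Z|^2-2\kappa Z(\nabla t,\nabla t)+\kappa^2h^4$ almost everywhere. So (11) gives
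$$[|A|^2h^2]\lesssim\tfrac14[h^4]+\tfrac56[|Z|^2].\tag{13}$$

Third, the Einstein tensor $\frac12|A|^2g-P$ is divergence-free. Testing it against $\rho\nabla t$ gives
$$(1+\epsilon)[P(\nabla t,\nabla t)]\simeq\epsilon[|A|^2h^2]+[\langle P,Z\rangle].\tag{14}$$

Fourth, (3) and (10) give $\frac43[|\nabla|A||^2]\lesssim[|A|^4]-q\kappa[|A|^2h^2]$. Combining this with (11) for $u=|A|$,
$$[|A|^4]\lesssim\tfrac12q(1+q)[|A|^2h^2].\tag{15}$$

The eigenvalues of $P$ lie in $[0,\frac56|A|^2]$ and sum to $|A|^2$. Thus $|P|^2\le\frac{26}{36}|A|^4$, and the trace-free part of $P$ has squared norm at most $\frac59|A|^4$. It follows that
$$\langle P,Z\rangle\le\tfrac56|Z|^2+\tfrac16|A|^4 .$$
Put $\gamma=\epsilon+q(1+q)/12$. Then (12)–(15) yield
$$(1+\epsilon)\big([|Z|^2]+(1+\kappa)\epsilon[h^4]\big)\lesssim\tfrac\gamma4[h^4]+\tfrac56(1+\gamma)[|Z|^2],$$
that is,
$$\frac{-96q^3+119q^2+383q-228}{1200}\,[h^4]+\frac{48-q-25q^2}{360}\,[|Z|^2]\lesssim0 .$$
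The first numerator is increasing on $[\frac6{11},\frac65]$ and equals $978/1331$ at $q=6/11$. The second is positive on this interval. Together with (13), this gives $[\omega]\lesssim0$, which implies (9). Hence (8) holds for $q=6/11$.

**Step 3: $\dim N_1\le1$.** Choose a global parallel normal frame. Let $D$ be the function of Proposition 6 for a pair $A_\alpha,A_\beta$. For $\tau>0$ put $f=(D^2+\tau)^{5/16}$. Inequality (7) with $c=0$ remains true for $(D^2+\tau)^{1/2}$, and so
$$\tfrac12\Delta f^2\ge\tfrac{22}{35}|\nabla f|^2-\tfrac58|A|^2f^2.\tag{16}$$

Now take $\omega=f^2h^2$ and $q\in[0,\frac6{11}]$, so that $\kappa\in[\frac5{22},\frac12]$. By (10), (11) and (16),
$$\tfrac1{280}[|\nabla f|^2]+\tfrac{11}8\big(\kappa-\tfrac5{22}\big)\big(\tfrac12-\kappa\big)[f^2h^2]\lesssim0 .$$
Thus $[|\nabla f|^2]\lesssim0$. By (10) we also have
$$0\le[|\nabla f+\kappa f\nabla t|^2]\simeq[|\nabla f|^2]-\kappa^2[f^2h^2].$$
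Hence $[f^2h^2]\lesssim0$, with constants independent of $\tau$. Letting $\tau\to0$ proves (9) for $\omega=D^{5/4}h^2$.

Since $D\le|A|^2$ and $|A|$ is bounded, $D^{5/4}\le C|A|^2$. Step 2 and the continuation principle therefore give
$$\int_{\{t\ge0\}}D^{5/4}h^2<\infty .$$

Finally take $q=0$ and let $\chi=1$ on all of $(-\infty,b]$. Then $\rho=1$ near the pole, so the second relation in (10), and (11), hold for $u=f$ with errors only on $\{b\le t<b+1\}$. With (16) they give $\frac1{280}[|A|^2f^2]\lesssim0$. Letting $\tau\to0$,
$$\int_{\{t\le b\}}|A|^2D^{5/4}\le C\int_{\{b\le t<b+1\}}D^{5/4}h^2\longrightarrow0\qquad(b\to\infty).$$
So $D\equiv0$ for every pair, and $\dim N_1\le1$. ∎

## 5. Proof of Theorem 1

Suppose no such constant exists. In a sequence of counterexamples of fixed dimension $n$, maximize $|A|(x)\,(R-\operatorname{dist}(x,p))$ and rescale at the maximum point. This gives immersions $F_j:M_j\to\mathbb R^{m_j}$ and points $p_j$, with $F_j(p_j)=0$ and $|A_j|(p_j)=1$. On compact intrinsic balls about $p_j$ with radii tending to infinity,
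$$|A_j|\le2,\qquad\Lambda_j+\sup(|H_j|+|\nabla H_j|)\to0 .$$
The dimensions $m_j$ may be unbounded, so we take the limit in $\ell^2$.

Near each point, $F_j$ is the graph of a map $u$ over a tangent disc of fixed radius, with $|Du|+|D^2u|\le C$. It satisfies
$$g^{ab}\partial_{ab}u=H''-Du\,H',$$
where $H'$ and $H''$ are the horizontal and vertical components of $H_j$. The coefficients and the right side are uniformly Lipschitz. Apply the scalar Schauder estimate to $\langle u,e\rangle$ and take the supremum over unit vectors $e$. This bounds $u$ in $C^{2,1/2}$ on a smaller disc, independently of $m_j$.

The Cheeger–Gromov construction in these charts gives, along a subsequence, a complete connected pointed limit $(M,g,p_\infty)$. Pulled back to an exhaustion of $M$, the maps $F_j$ are locally bounded in $C^{2,1/4}$.

Choose a dense sequence $z_i\in M$, and regard each $\mathbb R^{m_j}$ as a subspace of $\ell^2$. By Gram–Schmidt, we can rotate so that for each $i$ we have $F_j(z_i)\in\mathbb R^i$ for all large $j$. A subsequence then converges at every $z_i$. It therefore converges locally uniformly, and in $C^2_{\rm loc}$ by interpolation.

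The limit $F:M\to\ell^2$ is a complete super-stable minimal immersion with commuting shape operators, $|A|\le2$ and $|A|(p_\infty)=1$. Iterating the Schauder argument shows that it is smooth. By Lemma 4, its image lies in a finite-dimensional subspace.

Super-stability is equivalent to the existence of a positive solution of $\Delta\phi+|A|^2\phi=0$ [FS], so it passes to the universal cover. By Proposition 7, this cover is a complete stable minimal hypersurface in $\mathbb R^{n+1}$. It is two-sided because it is simply connected, and it is not flat. This contradicts Theorem A. ∎

## 6. Proof of Theorem 3

By monotonicity, $\mathcal H^7(M\cap B_r(x))\le Cr^7$ for all balls. By [FW, Theorem 3.1] with $p=4$,
$$\int_{M\cap B_r(x)}|A|^4\le Cr^3 .\tag{17}$$
We use standard facts on stationary varifolds and their tangent cones [S].

**Step 1: small-energy regularity.** *There is $\varepsilon_0>0$ such that any translated and rescaled copy of $M$ with $\int_{B_2}|A|^2<\varepsilon_0$ or $\int_{B_2}|A|^4<\varepsilon_0$ has $|A|\le1$ in $B_1$.*

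We use De Giorgi iteration, an idea of Bellettini [Be] that Hong, Li and Wang developed further for $\delta$-stable hypersurfaces. By (3), $u=|A|^{5/7}$ satisfies $\Delta u\ge-\frac57|A|^2u$ where it is positive. For $k\in[\frac12,1]$ and $v=(u-k)^+$, this gives
$$\int|\nabla(v\varphi)|^2\le\int v^2|\nabla\varphi|^2+\tfrac57\int|A|^2uv\varphi^2 .$$
Where $u\ge6$ we have $\frac57u\le\frac67v$, and elsewhere $|A|^2uv$ is bounded. Super-stability therefore gives
$$\tfrac17\int|\nabla(v\varphi)|^2\le\int v^2|\nabla\varphi|^2+C\int_{\{u>k\}}\varphi^2 .$$

Put $y_i=\int_{B_{1+2^{-i}}}\big((u-1+2^{-i-1})^+\big)^2$. The Michael–Simon, Hölder and Chebyshev inequalities yield $y_{i+1}\le C^{i+1}y_i^{9/7}$. Since $y_0\le C\varepsilon_0$, we get $y_i\to0$ when $\varepsilon_0$ is small.

**Step 2: $|A|\le C/|x|$.** We use Federer's dimension reduction. Consider all varifold limits $V$ of translated and rescaled copies $M_j$ of $M$. Let $\operatorname{Sing}V$ be the closed set of points near which $V$ is not a finite sum of smooth minimal submanifolds.

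Say that the curvature *blows up at $x$* if $|A_j|(x_j)\to\infty$ along a subsequence, for some $x_j\to x$. This happens at every $x\in\operatorname{Sing}V$. By a diagonal argument, if the curvature blows up at $x$, then each tangent cone of $V$ at $x$ is a limit of copies of $M$ whose curvature blows up at $0$.

By (17), Step 1 and a covering argument, a subsequence has locally bounded curvature outside a closed set $S$ of locally finite $\mathcal H^3$-measure. In particular $\dim\operatorname{Sing}V\le3$.

Suppose $V$ is a sum of planes. Then $A_j\to0$ locally uniformly off $S$. Since $\|V\|(S)=0$, (17) and Hölder's inequality give $\int_{B_2}|A_j|^2\to0$. By Step 1 the curvature does not blow up at $0$.

Applying this to tangent cones, we see that for every $V$ the curvature blows up exactly on $\operatorname{Sing}V$. It follows that tangent cones at singular points are singular.

Among the singular limit cones, if there are any, choose one whose subspace $E$ of translation invariance has maximal dimension. Then its singular set is $E$, so $\dim E\le3$. Off $E$ the convergence is smooth, to an immersion $C(L)\times E$. Here $L^{d-1}$ is a closed minimal submanifold of a sphere with flat normal bundle, and $d=7-\dim E\ge4$.

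Separating variables in the super-stability inequality gives
$$\int_L|A|^2\varphi^2\le\int_L\Big(|\nabla\varphi|^2+\frac{(d-2)^2}4\varphi^2\Big).\tag{18}$$
On the other hand, (2) gives $\int_L|A|^4\ge\int_L\big(|\nabla|A||^2+(d-1)|A|^2\big)$. If $d\le6$, then $d-1>(d-2)^2/4$, so $L$ is totally geodesic, as in [Si]. The cone would then be a sum of planes, which is not singular.

Hence $E=0$, and every limit cone is singular at most at its vertex. Blow-downs of $M$ are cones, so $|A|\le C/|x|$.

It follows that the blow-downs converge smoothly away from $0$, along subsequences, to immersed cones $C(L^6)$ satisfying (18) with $d=7$. The function $|x|$ has no critical points far out, and $M\cong\mathbb R^7$ has one end, so each $L$ is connected. The links form a compact family. We can therefore fix $\beta>0$ with $\beta(\beta+5)<\lambda_1(L)$ for all of them, where $\lambda_1$ is the first nonzero Laplace eigenvalue.

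**Step 3: Codazzi tensors on these cones.** Put $r=|x|$.

*Claim. Let $B_1,B_2$ be commuting admissible tensors on $C(L)$, each satisfying*
$$|B|\le Cr^{\beta-1}\quad(r\ge2),\qquad\int_L|B|(r,\cdot)\le Cr^{-5}\quad(r\le2).\tag{19}$$
*Then they are homogeneous of degree $-1$ and linearly dependent over $\mathbb R$.*

Let $B$ be either tensor, let $X$ be the position field, and put $Y=BX$. Then $A_\alpha Y=BA_\alpha X=0$. By the Codazzi equation, $\nabla Y=B+\nabla_XB$, which is symmetric and trace-free.

Regard $Y$ as an $\mathbb R^m$-valued function. The tangential part of its Laplacian is $\nabla\operatorname{div}Y+\operatorname{Ric}Y=0$. The normal components are $\langle A_\alpha,\nabla Y\rangle=\operatorname{div}(A_\alpha Y)=0$. So $Y$ is harmonic.

The modes of a harmonic function on $C(L)$ have radial factors $r^{a}$ and $r^{-5-a}$, where $a\ge0$ and $a(a+5)$ is an eigenvalue of $L$. By (19) and the choice of $\beta$, $Y$ is constant. Thus $\nabla_XB=-B$, which is the asserted homogeneity.

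Moreover $\operatorname{div}(BY)=0$, while the flux of $BY$ through $\{|x|=r\}$ is $|Y|^2\operatorname{vol}(L)\,r^5$. Hence $Y=0$. So $B_1,B_2$ restrict to commuting admissible tensors on the six-dimensional link $L$.

Integrate (7) with $c=1$ and compare with (18) for $\varphi=D$. Since $12>25/4$, we get $D\equiv0$.

Where $B_1\ne0$, write $B_2=fB_1$. The Codazzi equation gives $df(v)B_1v'=df(v')B_1v$ for all tangent vectors $v,v'$. A nonzero trace-free symmetric tensor has rank at least two, so $df=0$. Analyticity now proves the claim.

**Step 4: reduction of codimension.** Choose a global parallel normal frame on $M$. Suppose the real span of the $A_\alpha$ contains a two-dimensional space $\mathcal V$. We use a determinant argument modelled on the dimension estimates of Colding–Minicozzi and P. Li for harmonic functions.

Put $\theta=4^{-\beta}$, and define quadratic forms on $\mathcal V$ by
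$$\Phi_l(B)=2^{-5l}\int_{M\cap\{2^l\le|x|<2^{l+1}\}}|B|^2,\qquad\Psi_l=\sum_{i\ge0}\theta^i\Phi_{l+i}.$$
The forms $\Psi_l$ are positive definite by analyticity. They are uniformly bounded by Step 2.

Take any sequence $l\to\infty$ along which $2^{-l}M\to C(L)$. Choose a $\Psi_l$-orthonormal basis of $\mathcal V$, and rescale its two elements as shape operators of $2^{-l}M$. Interior estimates for (2) show that each satisfies $|B|\le Cr^{\beta-1}$ for $r\ge2$, uniformly in $l$.

By (2), $(\Delta+|A|^2)|B|\ge0$ where $B\ne0$, whereas $(\Delta+|A|^2)w=0$. The maximum principle for $|B|/w$ gives
$$|B|\le Cw_l\quad\text{on }\{r\le2\},\qquad w_l:=w\big/\min_{r=2}w .$$
By Harnack's inequality, a subsequence of $w_l$ converges to a positive superharmonic function on $C(L)$. Its mean over $L$ is a positive concave function of $r^{-5}$, and so is at most $Cr^{-5}$ for $r\le2$.

The two basis tensors therefore subconverge smoothly to tensors as in Step 3. By their homogeneity, for each $i\ge0$ the matrix of $\Phi_{l+i}$ in the chosen basis converges to one and the same matrix $\Phi\ge0$. By their linear dependence, $\Phi$ has rank at most one. Fatou's lemma gives $\Phi\le(1-\theta)I$. Since $\theta\Psi_{l+1}=\Psi_l-\Phi_l$,
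$$\frac{\det\Psi_{l+1}}{\det\Psi_l}\longrightarrow\theta^{-2}\det(I-\Phi)\ge\theta^{-1}>1 .$$
Every sequence $l\to\infty$ has such a subsequence. Hence $\det\Psi_l\to\infty$ in any fixed basis, which contradicts boundedness.

So the $A_\alpha$ span a space of dimension at most one. By Lemma 4, $M$ lies in an eight-dimensional affine subspace. The graph projection maps this subspace onto $\mathbb R^7$. Its fibres are parallel lines, each meeting $M$ exactly once and transversally. Thus $M$ is an entire minimal graph of codimension one over $\mathbb R^7$, and it is affine by Simons' Bernstein theorem [Si]. ∎
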